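\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Util}{\textnormal{\textsc{Util}}}
\newcommand{\Cop}{\textnormal{\textsc{Copeland}}}
\newcommand{\Bor}{\textnormal{\textsc{Borda}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openq}{Open Question}

\title{\textbf{A Short Proof of the Distortion Bound for\\ Copeland and Borda Under Probabilistic Voting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Utilitarian distortion measures the welfare that a voting rule can lose by seeing rankings in place of utilities. For Plackett--Luce rankings with inverse temperature $\beta$, Alipour and Goyal proved that Copeland and Borda have distortion at most $\beta\frac{1+e^{-\beta}}{1-e^{-\beta}}$, for any number of candidates. We give one short, self-contained proof for both rules. If a candidate's welfare is too low, then against every opponent the optimal candidate's signed margin is more than twice that candidate's margin. Neither rule can elect a candidate dominated in this way. The domination follows from the addition formula for $\tanh$, with no case analysis and no appeal to an earlier distortion bound. The same formula also gives the exact worst-case distortion of the two rules at every $\beta$.
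\end{abstract}

\section{Introduction}

A voting rule sees how voters order the candidates, but not how much they value them. The resulting loss is measured by \emph{utilitarian distortion}, due to Procaccia and Rosenschein~\cite{PR}: the largest factor by which the winner's social welfare can fall short of the optimum. When rankings follow utilities exactly, this factor is unbounded for \Cop{} and \Bor{}.

Noise in the rankings makes it finite. Suppose that utilities lie in $[0,1]$ and that each voter draws a ranking from the Plackett--Luce (PL) model~\cite{Luce,Plackett} with inverse temperature $\beta$. The main theorem of Alipour and Goyal~\cite[Theorems~6.3 and~7.1]{AG} bounds the distortion of both rules by $\beta\frac{1+e^{-\beta}}{1-e^{-\beta}}$. They reach this constant by a separate argument for each rule. We derive both bounds from one inequality about a single voter.

\subsection{Our Contributions}

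\paragraph{One Proof for \Cop{} and \Bor{}.}
We prove the bound of~\cite{AG} with the same constant, for every $\beta>0$, every number of candidates, and every way of breaking ties (Theorem~\ref{thm:main}). The whole argument is in \S\ref{sec:main}.

\paragraph{The Exact Constant.}
As a by-product, we show that the worst-case distortion of both rules, over all numbers of candidates and with a fixed tie-breaking order, is
\begin{equation}\label{eq:exact}
\D^*_\beta=\lambda_\beta\cdot\frac{\beta}{2}\,\frac{1+e^{-\beta}}{1-e^{-\beta}},
\qquad\text{where}\quad
\lambda_\beta=\max_{0\le b\le1}\left(b+\frac{\tanh(\beta(1-b)/2)}{\tanh(\beta/2)}\right)\in[1,2).
\end{equation}
This is Theorem~\ref{thm:exact}. The proof of the main theorem does not use it.

\paragraph{Technical Overview.}
Let $M(X,Y)$ be the expected signed margin of $X$ over $Y$, and let $B$ be the optimal candidate. We show that a candidate $W$ whose welfare violates the bound satisfies
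\[
M(B,Y)>2M(W,Y)\qquad\text{for every candidate }Y.
\]
Looking at signs, $B$ beats $W$ and everyone whom $W$ beats or ties, so $W$ loses under \Cop{}. Summing over $Y$, either $W$ scores below $B$ or it scores below average, so $W$ loses under \Bor{}.

\paragraph{Comparison with the Earlier Proof.}
The proof in~\cite{AG} passes from $W$ to $B$ through the welfare of intermediate candidates. It uses two lemmas: a two-candidate bound imported from the analysis of maximal lotteries~\cite{GHY}, and a linearization proved by dividing the voters into two groups. Each rule then needs two case distinctions: whether $W$ beats $B$, and whether the intermediate welfare reaches half of the optimum. In our proof the addition formula makes the intermediate candidate's term cancel for each voter, so its welfare never appears. This removes both lemmas and all four case distinctions.

\subsection{Related Work}

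\paragraph{Distortion Under Probabilistic Voting.}
Goyal and Sarmasarkar~\cite{GS} studied probabilistic voting in the metric setting. In the utilitarian setting, G\"olz, Haghtalab, and Yang~\cite{GHY} placed the distortion of \Bor{} between $(1-o(1))\beta$ and $O(\beta^2)$. Alipour and Goyal~\cite{AG} proved the theorem considered here, together with a lower bound of $(1-o(1))\beta$ for \Cop{}. Theirs is the only earlier proof of the full theorem that we know.

We keep several ideas from these papers. Bounding the sigmoid by its chord and its largest slope, and comparing the \Bor{} winner with both the optimum and the average, come from~\cite{GHY}. Comparing a vote probability with its value at utility zero comes from~\cite{AG}. Our step for \Cop{} is the classical covering argument for tournaments~\cite{Landau,Miller}, which Anshelevich, Bhardwaj, and Postl~\cite{ABP} applied to distortion. What we add is the domination inequality and its proof by the addition formula.

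\paragraph{Distortion and AI Alignment.}
Brodkey, Tamez, and Roth~\cite{BTR} use the linearization of~\cite{GHY}, written in terms of signed margins, to obtain guarantees for overlapping groups of users. Oko, Ulichney, Haghtalab, and Bao~\cite{OUHB} report tight distortion bounds for reinforcement learning from human feedback with reward clipping and KL regularization, a method closely related to \Bor{}. We rely on their abstract for this description and have not compared their proofs with ours.

\section{Preliminaries}

We use the model of~\cite{AG}. There are $n$ voters and a set $C$ of $m$ candidates. The voters' utility vectors $\mathbf u_i\in[0,1]^C$ are independent samples from a distribution $\mathcal V$. Write $\U_X=\sum_i u_{i,X}$ and $\Util_X=\E_{\mathbf u\sim\mathcal V}[u_X]$. We exclude the trivial instance in which every $\Util_X$ is zero.

\subsection{The Plackett--Luce Model}

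Fix $\beta>0$. Independently of the other voters, a voter with utilities $\mathbf u$ fills her ranking from the top, drawing each remaining candidate $X$ with probability proportional to $e^{\beta u_X}$. Of two candidates $X$ and $Y$, the first to be drawn is $X$ with probability $e^{\beta u_X}/(e^{\beta u_X}+e^{\beta u_Y})$. Hence
\[
\Pr(X>Y\mid\mathbf u)-\Pr(Y>X\mid\mathbf u)=\tau(u_X-u_Y),
\qquad\text{where}\quad\tau(x):=\tanh(\beta x/2).
\]
The function $\tau$ is odd and increasing, with $|\tau|<1$, slope at most $\tau'(0)=\beta/2$, and $\tau(1)=\frac{1-e^{-\beta}}{1+e^{-\beta}}$. It is concave on $[0,1]$, so $\tau(x)\ge\tau(1)\,x$ there. The addition formula for $\tanh$ reads
\[
\tau(s)+\tau(t)=\tau(s+t)\bigl(1+\tau(s)\tau(t)\bigr).
\]

\subsection{Voting Rules}

The \emph{margin} $M_n(X,Y)$ is the fraction of voters who rank $X$ above $Y$, minus the fraction who rank $Y$ above $X$. Thus $M_n(X,Y)=-M_n(Y,X)$ and $M_n(X,X)=0$. Each of our two rules elects a candidate of maximum score.

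Under \Cop{}, each pair of distinct candidates contests one point. It goes to the candidate with positive margin, and is assigned by tie-breaking if the margin is zero.

Under \Bor{}, a candidate gets one point from each voter for each candidate ranked below it. The total for $X$ is $\frac n2(m-1+S_n(X))$, where $S_n(X):=\sum_{Y\in C}M_n(X,Y)$. We may therefore use $S_n$ as the score. By antisymmetry, these scores sum to zero.

\subsection{Utilitarian Distortion and Large Elections}

If a rule $f$ elects the (random) candidate $W_n$ when there are $n$ voters, its \emph{distortion} is
\[
\D(f)=\sup_{\mathcal V}\ \limsup_{n\to\infty}\ \frac{\max_{X\in C}\Util_X}{\E[\U_{W_n}/n]}.
\]
By the strong law of large numbers, almost surely, for all $X,Y\in C$,
\begin{equation}\label{eq:slln}
\U_X/n\to\Util_X
\qquad\text{and}\qquad
M_n(X,Y)\to M(X,Y):=\E_{\mathbf u\sim\mathcal V}[\tau(u_X-u_Y)].
\end{equation}

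\section{\textsc{Copeland} and \textsc{Borda}}\label{sec:main}

We begin with the domination inequality, which makes no reference to a voting rule.

\begin{lemma}[Domination]\label{lem:dom}
For any candidates $B,W,Y$, not necessarily distinct,
\[
M(B,Y)-2M(W,Y)\ \ge\ \tau(1)\,\Util_B-\beta\,\Util_W.
\]
\end{lemma}

\begin{proof}
Let $b,w,y\in[0,1]$ be one voter's utilities for $B,W,Y$. The addition formula and the slope bound give, respectively,
\begin{align}
\tau(b)-\tau(b-y)&=\tau(y)\bigl(1+\tau(b)\tau(y-b)\bigr)\le2\tau(y),\label{eq:add}\\
\tau(w-y)&\le\tau(-y)+\tfrac\beta2w=-\tau(y)+\tfrac\beta2w.\label{eq:slope}
\end{align}
Adding twice \eqref{eq:slope} to \eqref{eq:add} cancels $\tau(y)$ and leaves
\[
\tau(b-y)-2\tau(w-y)\ \ge\ \tau(b)-\beta w\ \ge\ \tau(1)\,b-\beta w.
\]
Take expectations over $\mathcal V$.
\end{proof}

\begin{theorem}[Alipour and Goyal~\cite{AG}]\label{thm:main}
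For every $\beta>0$, every $m$, and any tie-breaking, \Cop{} and \Bor{} have distortion at most $\beta/\tau(1)=\beta\frac{1+e^{-\beta}}{1-e^{-\beta}}$.
\end{theorem}

\begin{proof}
Let $B$ maximize $\Util_B$, and call a candidate $W$ \emph{bad} if $\beta\,\Util_W<\tau(1)\,\Util_B$. By Lemma~\ref{lem:dom} and \eqref{eq:slln}, almost surely, for all large $n$, every bad $W$ satisfies
\begin{equation}\label{eq:dom}
M_n(B,Y)>2M_n(W,Y)\qquad\text{for all }Y\in C.
\end{equation}

Such a $W$ does not win under \Cop{}. By \eqref{eq:dom}, $B$ strictly beats every $Y$ with $M_n(W,Y)\ge0$. These include $W$ itself and everyone against whom $W$ scores, so $B$ has more points than $W$.

Nor does it win under \Bor{}. The scores sum to zero, so a winning $W$ would have $S_n(W)\ge0$. Summing \eqref{eq:dom} over $Y$ would then give $S_n(B)>2S_n(W)\ge S_n(W)$, a contradiction.

So under either rule, almost surely, $W_n$ is not bad for any large $n$. By \eqref{eq:slln} and Fatou's lemma, $\liminf_n\E[\U_{W_n}/n]\ge\tau(1)\,\Util_B/\beta$.
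\end{proof}

The proof also covers the version of \Bor{} that weights opponents by a distribution $\mu$ on $C$, because the scores $\sum_Y\mu(Y)M_n(X,Y)$ average to zero over $X\sim\mu$.

\section{The Exact Distortion}\label{sec:exact}

In \eqref{eq:add} we bounded the factor $1+\tau(b)\tau(y-b)$ by $2$. Keeping this factor gives the optimal constant. In our notation, \eqref{eq:exact} reads
\[
\D^*_\beta=\frac{\lambda_\beta\,\beta}{2\tau(1)},
\qquad
\lambda_\beta=\max_{0\le b\le1}\left(b+\frac{\tau(1-b)}{\tau(1)}\right).
\]

\begin{theorem}\label{thm:exact}
For every $\beta>0$, every $m$, and any tie-breaking, \Cop{} and \Bor{} have distortion at most $\D^*_\beta$. If ties are broken by a fixed order, then $\D(\Cop)=\D^*_\beta$ for every $m\ge3$. Moreover, $\D(\Bor)\to\D^*_\beta$ as $m\to\infty$.
\end{theorem}

We claim only the upper bound as new. The instance below is a variant of the one in~\cite[Theorem~6.4]{AG}, with clones for \Bor{} as suggested in that paper. To our recollection, the expression in \eqref{eq:exact} already arises in the proof of the \Bor{} lower bound in~\cite[Theorem~5]{GHY}.

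\begin{proof}
\emph{Upper bound.}
For $b\in[0,1]$ and $y\in(0,1]$, the identity in \eqref{eq:add} gives
\[
\frac{\tau(1)\,b-\tau(b-y)}{\tau(y)}
=1+\tau(b)\tau(y-b)-\frac{\tau(b)-\tau(1)\,b}{\tau(y)}.
\]
The right side is nondecreasing in $y$, since $\tau(b)\ge\tau(1)\,b\ge0$. At $y=1$ the left side is $b+\tau(1-b)/\tau(1)\le\lambda_\beta$. Hence
\[
\tau(1)\,b-\tau(b-y)\le\lambda_\beta\,\tau(y),
\]
and this extends to $y=0$ by continuity. Adding $\lambda_\beta$ times \eqref{eq:slope} and taking expectations yields
\[
M(B,Y)-\lambda_\beta M(W,Y)\ \ge\ \tau(1)\bigl(\Util_B-\D^*_\beta\,\Util_W\bigr).
\]
Now call $W$ bad if $\D^*_\beta\,\Util_W<\Util_B$. The proof of Theorem~\ref{thm:main} applies with $\lambda_\beta$ in place of $2$, since it uses only that this coefficient is at least $1$.

\medskip
\emph{Lower bound.}
Choose $b<1$ attaining $\lambda_\beta$. This is possible because $b=0$ and $b=1$ give the same value. For $\delta\in(0,1)$, set
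\[
p=(1-\delta)\frac{\tau(\delta)}{\tau(1)},
\qquad
q=(1-\delta)\,p\,\frac{\tau(1-b)}{\tau(1)},
\qquad
Z=1+p+q.
\]
The candidates are $B$, $W$, and $m-2\ge1$ clones. There are three voter types:
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $u_B$ & $u_Y$ for each clone $Y$ & $u_W$\\
\midrule
Type I (probability $p/Z$) & $b$ & $1$ & $0$\\
Type II (probability $q/Z$) & $1$ & $0$ & $0$\\
Type III (probability $1/Z$) & $0$ & $0$ & $\delta$\\
\bottomrule
\end{tabular}
\end{center}
For each clone $Y$,
\begin{align*}
Z\cdot M(W,Y)&=\tau(\delta)-p\,\tau(1)=\delta\,\tau(\delta)>0,\\
Z\cdot M(Y,B)&=p\,\tau(1-b)-q\,\tau(1)=\delta\,p\,\tau(1-b)>0.
\end{align*}
So, almost surely for all large $n$, $W$ beats every clone and every clone beats $B$.

Under \Cop{}, $W$ then has at least $m-2$ points. Every other candidate loses a contest and has at most $m-2$ points. Label the candidates so that $W$ is first in the tie-breaking order; then $W$ wins.

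Under \Bor{}, the limit of $S_n(W)$ is at least $(m-2)M(W,Y)-1$. Every other candidate has at most one positive population margin, so its limiting score is at most $1$. Since $M(W,Y)$ does not depend on $m$, for all sufficiently large $m$ the winner is almost surely $W$ for all large $n$.

For both rules, bounded convergence gives $\E[\U_{W_n}/n]\to\Util_W$. The distortion is therefore at least
\[
\frac{\Util_B}{\Util_W}=\frac{pb+q}{\delta}
=(1-\delta)\,\frac{\tau(\delta)}{\delta\,\tau(1)}\left(b+(1-\delta)\frac{\tau(1-b)}{\tau(1)}\right).
\]
As $\delta\to0$ we have $\tau(\delta)/\delta\to\beta/2$, so this ratio tends to $\D^*_\beta$.
\end{proof}

For $\beta\ge1$, the choice $1-b=(\ln\beta)/\beta$ gives $\tau(1-b)=\frac{\beta-1}{\beta+1}$, and hence $\D^*_\beta\ge\beta-\frac12\ln\beta-1$. This recovers the $(1-o(1))\beta$ lower bounds for both rules.

\section{Discussion}

The proof explains why \Cop{} and \Bor{} share a guarantee. Under PL voting, a candidate of low welfare is dominated in the sense of \eqref{eq:dom}, and any rule that never elects such a candidate obeys the bound of Theorem~\ref{thm:main}. Both rules have this property, as does every rule that selects from the uncovered set of the majority tournament.

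The rules differ in how their worst cases are built. Three candidates suffice for \Cop{}, while our instance for \Bor{} needs more and more clones as $\delta\to0$.

\begin{openq}
For a fixed number $m\ge3$ of candidates, what is the exact distortion of \Bor{} under the PL model?
\end{openq}

\end{document}
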